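\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Grass}{\operatorname{Grass}}

\begin{document}

\title[Nash blowup and Rees algebras]{A short proof that Nash blowup does not resolve \\ singularities in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo, Duarte, Leyton-\'Alvarez and Liendo proved that iterated Nash blowups, normalized or not, need not resolve singularities in dimension at least four, in any characteristic. We give a short elementary proof of their full theorem by writing the counterexamples as Rees algebras over a polynomial ring in three variables and differentiating their generators.
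\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\K$ and an irreducible variety $X\subseteq\K^N$ of dimension $d$. Sending a smooth point to its tangent space defines a rational map
$$\Phi\colon X\dashrightarrow\Grass(d,N)\,.$$
The closure $X^*\subseteq X\times\Grass(d,N)$ of its graph is the \emph{Nash blowup} of $X$, and the normalization of $X^*$ is the \emph{normalized Nash blowup}. Both constructions are independent of the embedding, commute with restriction to open subsets, and leave smooth varieties unchanged.

J. G. Semple \cite{Sem54} and J. Nash (see \cite{Spi90}) asked whether repeated Nash blowups always end in a smooth variety, and G. Gonz\'alez-Sprinberg \cite{GS77} raised the normalized version of the question. In characteristic zero, A. Nobile \cite{Nob75} answered the first question affirmatively for curves, and M. Spivakovsky \cite{Spi90} did the same for the second question and surfaces. Nobile also observed that the first question has a negative answer in positive characteristic.

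F. Castillo, D. Duarte, M. Leyton-\'Alvarez and A. Liendo \cite{CDLL26} answered both questions negatively in dimension at least four, using toric varieties found by a computer search \cite{CDLL25b}. They later found a non-normal threefold in characteristic zero that is not resolved by Nash blowups \cite{CDLL25a}. In characteristic three, A. Liendo, A. J. Palomino and G. Rodr\'iguez \cite{LPR26} gave a five-dimensional variety that reappears after a single normalized Nash blowup.

Our purpose is to give a simpler proof of the main result of \cite{CDLL26}, which reads as follows.

\begin{theorem*}[Castillo, Duarte, Leyton-\'Alvarez, Liendo]
Let $\K$ be an algebraically closed field of characteristic $p\geq0$ and let $d\geq4$. Some normal singular affine variety $X$ of dimension $d$ over $\K$ is isomorphic to an open subset of
\begin{enumerate}
\item[$(i)$] both its Nash blowup and its normalized Nash blowup, if $p=0$;
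\item[$(ii)$] its normalized Nash blowup, if $p>0$ and $p\neq3$;
\item[$(iii)$] its twice iterated normalized Nash blowup, if $p=3$.
\end{enumerate}
Thus, for all $d\geq4$ and all $p$, neither iteration resolves the singularities of every $d$-dimensional variety.
\end{theorem*}

The varieties and the charts that we use are, up to isomorphism, those discovered in \cite{CDLL26}. What is new is their description, and the proof it allows. All of them come from the two ideals
$$I=(x^3,\,x^2y,\,y^2,\,yz)\quad\text{and}\quad J=(z,\,xy)\quad\text{of}\quad\K[x,y,z]\,.$$
For $p\neq2,3$ we take the Rees algebra $\K[x,y,z][It]$. For $p=2,3$ we take the integral closure of $\K[x,y,z][Jt^p]$ in $\K(x,y,z,t)$. In this form, normality and generators are obtained in a few lines, with no triangulation or Hilbert basis computation. Moreover, the two exceptional characteristics become instances of one computation, valid for every prime $p$: on a suitable chart, the normalized Nash blowup replaces $J$ by $z^{p-2}J$. For $p=2$ this is already the required loop. For $p=3$ a second blowup removes the factor $z$.

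We do not use the combinatorial description of Nash blowups of toric varieties \cite{GS77,GT14,DJN24} on which the proofs in \cite{CDLL26,LPR26} rest. Instead we use the standard affine chart of the Grassmannian, where the Nash blowup amounts to adjoining partial derivatives. Computing Nash blowups from a Jacobian matrix is classical. See \cite{Nob75}, \cite[Construction~4.4]{GM12}, and the last remark of \cite[Section~2]{CDLL26}, which outlines a check of the characteristic zero example through $35$ maximal minors. Section~\ref{sec:remarks} compares our proof with the original one.

\section{Affine charts of the Nash blowup}

Let $R$ be a finitely generated $\K$-domain of dimension $d$. We call $u_1,\dots,u_d\in R$ \emph{coordinates} if the fraction field of $R$ is $\K(u_1,\dots,u_d)$. They are then algebraically independent, and we set
$$R'=R\left[\frac{\partial g}{\partial u_i}\ \middle|\ g\in R,\ 1\leq i\leq d\right]\subseteq\K(u_1,\dots,u_d)\,.$$
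By the Leibniz rule, it suffices to let $g$ run over a set of generators of $R$.

\begin{lemma}\label{lem:chart}
For any choice of coordinates, $\Spec R'$ is an open subset of the Nash blowup of $\Spec R$. Hence its normalization is an open subset of the normalized Nash blowup.
\end{lemma}

\begin{proof}
Write $R=\K[u_1,\dots,u_d,g_1,\dots,g_m]$ and embed $X=\Spec R$ in $\K^d\times\K^m$ accordingly. The graphs of linear maps $\K^d\to\K^m$ form an open subset $\K^{md}$ of $\Grass(d,d+m)$. A dense open subset of $X$ is the graph of $(g_1,\dots,g_m)$ over an open subset of $\K^d$. There $\Phi$ takes values in $\K^{md}$ and is given by the matrix $(\partial g_j/\partial u_i)$. So $X^*\cap(X\times\K^{md})$ is the closure of the graph of this matrix of rational functions on $X$, and its coordinate ring is $R[\partial g_j/\partial u_i]=R'$.
\end{proof}

The next lemma will show that our examples are normal and singular.

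\begin{lemma}\label{lem:normal}
Let $R\subseteq\K[x,y,z,t]$ be spanned by the monomials whose exponents satisfy finitely many given inequalities $\lambda\geq0$, where the $\lambda$ are linear forms with integer coefficients. Write $R=\bigoplus_{n\geq0}I_nt^n$, and assume that $I_0=\K[x,y,z]$ and that the ideal $I_1$ is not principal. Then $\Spec R$ is a normal singular variety with function field $\K(x,y,z,t)$.
\end{lemma}

\begin{proof}
The monomials with exponents in a rational polyhedral cone span a finitely generated normal algebra \cite[Proposition~1.2.17 and Theorem~1.3.5]{CLS11}. The fraction field contains $t$ because $I_1\neq0$. Let $\mathfrak m$ be the maximal ideal spanned by the nonconstant monomials of $R$. Then $x,y,z$ and the minimal monomial generators of $I_1t$ are linearly independent modulo $\mathfrak m^2$. Hence $\dim\mathfrak m/\mathfrak m^2\geq5>\dim R$.
\end{proof}

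\section{Proof of the Theorem}

We may assume that $d=4$. Indeed, taking a new variable $w$ as an additional coordinate gives $R[w]'=R'[w]$, and adjoining a variable commutes with normalization and keeps a singular variety singular.

\subsection*{Characteristic $p\neq2,3$}

This case includes $p=0$. Consider the Rees algebra
$$R=\K[x,y,z][It]=\K[x,\,y,\,z,\,x^3t,\,x^2yt,\,y^2t,\,yzt]\,.$$

\begin{lemma}\label{lem:R}
A monomial $x^iy^jz^\ell t^n$ of $\K[x,y,z,t]$ lies in $R$ if and only if
$$i+3j\geq3n\quad\text{and}\quad 2i+3j+3\ell\geq6n\,.$$
\end{lemma}

\begin{proof}
The generators satisfy both inequalities, and $x^3t$ and $yzt$ satisfy both with equality. For the converse we use induction on $n$, the case $n=0$ being clear. Let $n\geq1$. If $i\geq3$, or if $j,\ell\geq1$, divide by $x^3t$ or by $yzt$ and apply the induction hypothesis. Otherwise $i\leq2$, so $j\geq1$ by the first inequality, and so $\ell=0$. The second inequality now gives either $j\geq2n$ or $(i,j)=(2,2n-1)$. The monomial is then $x^iy^{j-2n}(y^2t)^n$ or $x^2yt\,(y^2t)^{n-1}$, respectively.
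\end{proof}

By Lemma~\ref{lem:normal}, the fourfold $X=\Spec R$ is normal and singular. The generators $a=yzt$, $b=x$, $c=z$, $e=y^2t$ are coordinates, since the other three generators $f=y$, $g=x^2yt$, $h=x^3t$ satisfy
\begin{equation}\label{eq:fgh}
f=\frac{ce}{a},\qquad g=\frac{ab^2}{c},\qquad h=\frac{a^2b^3}{c^2e}\,.
\end{equation}
Thus $R'$ is generated over $R$ by the entries of
$$\frac{\partial(f,g,h)}{\partial(a,b,c,e)}=
\begin{bmatrix}
-f/a&0&f/c&f/e\\
g/a&2g/b&-g/c&0\\
2h/a&3h/b&-2h/c&-h/e
\end{bmatrix}.$$
As $2$ and $3$ are invertible, $R'$ contains
$$a'=\frac fe,\quad b'=\frac hb,\quad c'=\frac he,\quad e'=\frac fc,\quad f'=\frac hc,\quad g'=\frac gb,\quad h'=a\,.$$
Note that $a'=c/a$, $e'=e/a$ and $fh=bg=ab^3/c$. It follows that these seven elements generate $R'$:
\begin{gather*}
a=h',\quad b=a'g',\quad c=a'h',\quad e=e'h',\quad f=ce',\quad g=bg',\quad h=bb',\\
f/a=a'e',\qquad g/c=b'e',\qquad g/a=a'b'e',\qquad h/a=a'f'\,.
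\end{gather*}
They also satisfy the relations \eqref{eq:fgh}:
$$\frac{c'e'}{a'}=\frac hc=f',\qquad \frac{a'b'^2}{c'}=\frac{fh}{b^2}=g',\qquad \frac{a'^2b'^3}{c'^2e'}=\frac{cfh}{b^3}=h'\,.$$
Hence $a',b',c',e'$ generate the field $\K(a,b,c,e)$, and the automorphism $(a,b,c,e)\mapsto(a',b',c',e')$ of this field carries $R$ onto $R'$. In particular $R'$ is normal. By Lemma~\ref{lem:chart}, $\Spec R'\simeq X$ is open in both the Nash blowup and the normalized Nash blowup of $X$. This proves $(i)$, and $(ii)$ for $p\geq5$.

\subsection*{Characteristic $p=2,3$}

For the moment, let the characteristic $p$ be any prime. For $m\geq0$, let $A_m$ be spanned by the monomials $x^iy^jz^\ell t^n$ of $\K[x,y,z,t]$ such that
$$p\ell\geq mn,\qquad p(\ell+i)\geq(m+1)n,\qquad p(\ell+j)\geq(m+1)n\,.$$
A monomial $x^iy^jz^\ell$ lies in $J^q=(z,xy)^q$ exactly when $\ell+\min(i,j)\geq q$. Therefore
\begin{equation}\label{eq:Am}
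A_m=\bigoplus_{n\geq0}z^{\alpha_n}J^{\beta_n-\alpha_n}\,t^n,\quad\text{where}\quad \alpha_n=\Big\lceil\frac{mn}{p}\Big\rceil,\quad\beta_n=\Big\lceil\frac{(m+1)n}{p}\Big\rceil\,.
\end{equation}

\begin{lemma}\label{lem:A}
The ring $A_m$ is generated by its monomials of degree at most $p$ in $t$. It is the integral closure in $\K(x,y,z,t)$ of
$$\K[x,y,z][z^mJt^p]=\K[x,\,y,\,z,\,z^{m+1}t^p,\,xyz^mt^p]\,.$$
\end{lemma}

\begin{proof}
Increasing $n$ by $p$ multiplies the summand in \eqref{eq:Am} by $z^mJt^p$, which is the summand of degree $p$. This gives the first claim. It also shows that the summands with $p\mid n$ form the ring $\K[x,y,z][z^mJt^p]$, which thus contains the $p$-th power of every monomial of $A_m$. So $A_m$ is integral over this ring. Finally, $A_m$ has fraction field $\K(x,y,z,t)$ and is normal, as it is spanned by the monomials of a rational polyhedral cone.
\end{proof}

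Our example is $X=\Spec A_0$. Its summand of degree one is $Jt$, so $X$ is a normal singular fourfold by Lemma~\ref{lem:normal}.

\begin{lemma}\label{lem:step}
The normalized Nash blowup of $\Spec A_0$ has an open subset isomorphic to $\Spec A_{p-2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Am} and Lemma~\ref{lem:A}, the ring $A_0$ is generated by $x$, $y$ and the monomials $zt^n$, $xyt^n$ with $0\leq n\leq p$. Take the coordinates $a=x$, $b=zt^p$, $c=zt^{p-1}$, $e=xyt^p$, and put $r=c/b=1/t$. The generators become
$$a,\qquad y=er^p/a,\qquad br^n,\quad er^n\quad(0\leq n\leq p)\,.$$
Since $\partial r/\partial b=-r/b$ and $\partial r/\partial c=1/b$, all partial derivatives of $br^n$ and $er^n$ lie in $\K[r,e/b]$. Both $r=\partial(er)/\partial e$ and $e/b=\partial(er)/\partial c$ occur among them. The derivatives of $r^p$ vanish in characteristic $p$, so the only nonzero derivatives of $y$ are $r^p/a$ and $-er^p/a^2$. Setting $x'=b$, $y'=e/b$, $z'=a$, $t'=r/a$, we obtain
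$$A_0'=\K\Big[b,\ \frac eb,\ a,\ r,\ \frac{r^p}{a},\ \frac{er^p}{a^2}\Big]
=\K\big[x',\ y',\ z',\ z't',\ z'^{\,p-1}t'^{\,p},\ x'y'z'^{\,p-2}t'^{\,p}\big]\,.$$
The fraction field is $\K(x',y',z',t')$, and $z't'$ is integral over the other five generators because $(z't')^p=z'\cdot z'^{\,p-1}t'^{\,p}$. By Lemma~\ref{lem:A}, the normalization of $A_0'$ is isomorphic to $A_{p-2}$. We conclude by Lemma~\ref{lem:chart}.
\end{proof}

For $p=2$, Lemma~\ref{lem:step} completes the proof of $(ii)$.

Now let $p=3$. By \eqref{eq:Am} and Lemma~\ref{lem:A}, the ring $A_1$ is generated over $\K[x,y,z]$ by $zt$, $zJt^2$ and $zJt^3$. In the coordinates $x,y,z,s$, where $s=zt$, this reads
$$A_1=\K\Big[x,\ y,\ z,\ s,\ \frac{xys^2}{z},\ \frac{s^3}{z},\ \frac{xys^3}{z^2}\Big]\,.$$
The Jacobian matrix of the last three generators, rewritten using $s=zt$, is
$$\begin{bmatrix}
yzt^2&xzt^2&-xyt^2&2xyt\\
0&0&-zt^3&0\\
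yzt^3&xzt^3&-2xyt^3&0
\end{bmatrix}.$$
Its entries lie in $Jt+Jt^2+Jt^3\subseteq A_0$, and $A_1\subseteq A_0$. Together with the third column, this gives
$$\K[x,\,y,\,z,\,zt^3,\,xyt^3]\subseteq A_1'\subseteq A_0\,.$$
By Lemma~\ref{lem:A}, the normalization of $A_1'$ is $A_0$. So $X$ is open in the normalized Nash blowup of $\Spec A_1$ by Lemma~\ref{lem:chart}, while $\Spec A_1$ is open in the normalized Nash blowup of $X$ by Lemma~\ref{lem:step}. This proves $(iii)$.

\medskip

It remains to justify the last sentence of the theorem. A singular variety that is open in one of its own iterated blowups is open in infinitely many of them, so none of them is smooth. This covers every case except the Nash blowup without normalization for $p=2,3$. There Nobile's example \cite{Nob75} applies: on the singular hypersurface $\{y^2=x^3\}\subseteq\K^{d+1}$ the map $\Phi$ is constant, so the Nash blowup is an isomorphism. \qed

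\section{Remarks on the original proof}\label{sec:remarks}

Nothing in this section is needed for the proof.

\begin{remark}
The examples of \cite[Section~2]{CDLL26} are given by cones in $\mathbb R^4$, spanned by the columns of matrices $B$, $B_2$ and $B_{3,0}$. Identifying the standard basis of $\mathbb Z^4$ with $yzt,\,x,\,z,\,x^3t$ turns the columns of $B$ into $yzt,\,x,\,z,\,x^3t,\,y^2t,\,y$, and the corresponding toric variety into $\Spec R$. For $p=2,3$, identifying the standard basis with $xyt^p,\,x,\,(xt)^{-1},\,zt^p$ turns the columns of $B_2$ and $B_{3,0}$, respectively, into $xyt^p,\,x,\,y,\,zt^p,\,z$, and the toric variety into $\Spec A_0$. Under these identifications, our coordinates are the subsets of the Hilbert bases that index the charts chosen there.
\end{remark}

\begin{remark}
The original proof invokes \cite[Propositions~32 and~60]{GT14} and \cite[Theorem~1.9]{DJN24} to describe the charts. Lemma~\ref{lem:chart} replaces these results. It then needs the Hilbert bases of four cones, one obtained by a triangulation and three stated without details. Lemmas~\ref{lem:R} and~\ref{lem:A} replace them. Finally, its four charts are determined by $56$ determinants of size four, twelve of which are displayed, and are compared with the initial cones through three unimodular matrices. Here these steps are replaced by two Jacobian matrices and Lemma~\ref{lem:step}, and all the computations are written out above.
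\end{remark}

\begin{thebibliography}{CDLL25b}

\bibitem[CDLL25a]{CDLL25a}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo.
Non-normalized Nash blowup fails to resolve singularities in dimension three.
arXiv:2511.01772, 2025.

\bibitem[CDLL25b]{CDLL25b}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo.
On a computational approach to the Nash blowup problem.
arXiv:2511.17862, 2025.

\bibitem[CDLL26]{CDLL26}
F. Castillo, D. Duarte, M. Leyton-\'Alvarez, and A. Liendo.
Nash blowup fails to resolve singularities in dimensions four and higher.
\emph{Ann. of Math. (2)}, 203(2):677--694, 2026. arXiv:2409.19767.

\bibitem[CLS11]{CLS11}
D. A. Cox, J. B. Little, and H. K. Schenck.
\emph{Toric varieties}. Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[DJN24]{DJN24}
D. Duarte, J. Jeffries, and L. N\'u\~nez-Betancourt.
Nash blowups of toric varieties in prime characteristic.
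\emph{Collect. Math.}, 75(3):629--637, 2024.

\bibitem[GM12]{GM12}
D. Grigoriev and P. D. Milman.
Nash resolution for binomial varieties as Euclidean division. A priori termination bound, polynomial complexity in essential dimension 2.
\emph{Adv. Math.}, 231(6):3389--3428, 2012.

\bibitem[GS77]{GS77}
G. Gonz\'alez-Sprinberg.
\'Eventails en dimension 2 et transform\'e de Nash.
\emph{Publications du Centre de Math\'ematiques de l'E.N.S.}, 1--68, 1977.

\bibitem[GT14]{GT14}
P. D. Gonz\'alez P\'erez and B. Teissier.
Toric geometry and the Semple--Nash modification.
\emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM}, 108(1):1--48, 2014.

\bibitem[LPR26]{LPR26}
A. Liendo, A. J. Palomino, and G. Rodr\'iguez.
A one-step counterexample to the normalized Nash blowup conjecture.
arXiv:2604.07519, 2026.

\bibitem[Nob75]{Nob75}
A. Nobile.
Some properties of the Nash blowing-up.
\emph{Pacific J. Math.}, 60(1):297--305, 1975.

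\bibitem[Sem54]{Sem54}
J. G. Semple.
Some investigations in the geometry of curve and surface elements.
\emph{Proc. London Math. Soc. (3)}, 4:24--49, 1954.

\bibitem[Spi90]{Spi90}
M. Spivakovsky.
Sandwiched singularities and desingularization of surfaces by normalized Nash transformations.
\emph{Ann. of Math. (2)}, 131(3):411--491, 1990.

\end{thebibliography}

\end{document}
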